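# Least-loss atom-light wave splitter and the quantum limit of the Ramsey-like atom-light interferometer

Claude

*Autonomous unpublished manuscript*

**An atom-light interferometer divides one wave between a light pulse and an atomic spin wave. The atoms that divide the wave also scatter part of it, so a finite optical depth appears to cap any gain from squeezed light. Here we show theoretically that scattering imposes no such cap. We find the least loss of an atom-light wave splitter at every optical depth $d$ and conversion ratio, over all driving fields, and give a drive that attains it. For weak conversion this loss is quadratic in the converted fraction. Two such splitters form a Ramsey-like interferometer whose gain over shot noise grows without bound with the squeezing, at an asymptotically optimal rate. With $N$ photons its uncertainty in the atomic phase falls as $N^{-3/4}$, compared with $N^{-1/2}$ when the unconverted light is discarded. We prove that no input state, drive or measurement improves on this exponent. These results give design rules for hybrid sensors and show that optimal storage and optimal sensing call for different splitters.**

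Qiu et al. [1] observed Rabi-like oscillation between light and a spin wave in rubidium vapor. With two $\pi/2$ pulses they formed a Ramsey-like interferometer with visibilities of 96.6% and 94.8%, and used it to detect an AC Stark shift. Related experiments have mixed light and spin waves in a gradient echo memory [2], in Raman amplifiers [3] and in a lossy splitter [4]. Most recently, Wang et al. [5] removed the optical delay line by adding photocurrents, and measured magnetic fields with a precision set by photon shot noise. Sensitivity beyond shot noise has been analyzed for hybrid interferometers with loss entered as a fixed parameter [6,7]. A fixed loss restricts the quantum gain to a constant factor [8,9].

The loss of the splitter, however, depends on how it is driven. Its optimum has been studied for complete conversion. Gorshkov et al. [10] found a least storage error of about $2.9/d$ at large $d$, for a drive that is uniform along the cell. Everett et al. [11] reached the efficiency $d/(d+2)$ by sending signal and drive into both ends of the ensemble.

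Incomplete conversion can also be useful. Haine, Szigeti and co-workers showed that measuring the unconverted light recovers sensitivity in atom interferometers, and can even favor weak conversion [12–14]. In the lossless splitter model of Refs. [13,14], weak conversion does not improve on the best complete conversion. That model also shows an $N_a^{-3/4}$ law in the total atom number $N_a$, which comes from antisqueezing noise and is unrelated to the law found below. Squeezed probes are also known to improve quantum non-demolition measurements of a spin at finite optical depth [15,16]. We build on these ideas.

In this paper, we optimize the splitter and the interferometer together, with propagation and spontaneous emission included. There are three results: the exact least loss of the splitter, the best homodyne gain at a given squeezing, and the best scaling with photon number over all states and measurements. Each consists of a construction and a bound on competing schemes. The work is analytical, and no experiment or simulation is reported.

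We use the one-dimensional theory of a weakly excited ensemble of three-level atoms [10]. The signal field $E$, optical polarization $P$ and spin wave $S$ obey

$$
\partial_zE=i\sqrt d\,P,\qquad
\epsilon\,\partial_tP=-(1+i\Delta)P+i\sqrt d\,E+i\Omega S,\qquad
\partial_tS=i\Omega^*P. \tag{1}
$$

Here $0\le z\le1$, time is in units of the decay time of $P$, and $\Delta$ is the detuning. The resonant transmission without drive is $e^{-2d}$. The full model has $\epsilon=1$, and adiabatic elimination of the excited level, as in Ref. [1], gives $\epsilon=0$. Our statements hold for both unless noted. The process is passive and only vacuum noise accompanies the loss, so Eq. (1) fixes the quantum input-output relations [10]. We allow the drive $\Omega(z,t)$ to be any function of position and time.

We call one traversal of the cell, starting with the excited level empty, a pass. Norms are $L^2$ norms, so squared norms count quanta. The loss $\ell$ of a pass is the incoming minus the outgoing number of photons and spin excitations. Equation (1) gives

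$$
\partial_t(\epsilon|P|^2+|S|^2)+\partial_z|E|^2=-2|P|^2 ,
$$

so $\ell\ge2\iint|P|^2dz\,dt$. It also gives $E_{out}-E_{in}=i\sqrt d\int_0^1P\,dz$. The Cauchy-Schwarz inequality then yields

$$
\|E_{out}-E_{in}\|^2\le\frac d2\,\ell \tag{2}
$$

for every drive, detuning and initial spin wave. Spin decay during the pass only increases the right side.

Now send a pulse of unit norm into a cell with no spin wave. Write $\|E_{out}\|=\tau=1-y$, and let $R=1-\tau^2-\ell$ be the converted fraction. Since $\|E_{out}-E_{in}\|\ge y$, we obtain

$$
\ell\ge\frac{2y^2}{d},\qquad R\le R(y)\equiv2y-\frac{y^2}{\lambda},\qquad \lambda\equiv\frac d{d+2}. \tag{3}
$$

The function $R(y)$ rises from $0$ to its maximum $\lambda$ as $y$ goes from $0$ to $\lambda$.

Our first result is that Eq. (3) is attained throughout this range, at every $d$ and $\Delta$. Equality requires a polarization that is uniform along the cell. For $\epsilon=\Delta=0$ and a positive input pulse $f(t)$, this is produced by

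$$
\Omega(z,t)=\sqrt{\frac dy-1-dz}\;\frac{f(t)}{\sqrt{2\Phi(t)}},\qquad \Phi(t)=\int_{-\infty}^tf^2dt' . \tag{4}
$$

The drive intensity falls linearly along the cell, and the transmitted pulse is exactly $\tau f$. The general drive is given in Method. The time dependence in Eq. (4) is familiar from impedance matching in cavities [17,18], and spatially shaped drives have been used for ordered atomic arrays [19].

At $y=\lambda$, one signal beam and one drive give the storage efficiency $d/(d+2)$. This reduces the error of Ref. [10] from $2.9/d$ to $2/d$ at large $d$, and equals the two-sided value of Ref. [11]. Equation (2) is unchanged for several beams that each have their own polarization, so it also shows that this value is optimal.

Partial conversion costs much less. The best balanced splitter, with $R=\tau^2$, loses only $(3-2\sqrt2)/d\approx0.17/d$ at large $d$. For small $R$ the least loss is $R^2/2d$. A drive that is uniform in $z$ does nearly as well in these cases. At $\tau=e^{-a}$ its loss exceeds the minimum by the factor $(a/2)\coth(a/2)$, which is about 1.01 for a balanced splitter at large $d$.

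Next, we form the interferometer. A time-symmetric pulse $f$ is split by the optimal drive. The spin wave acquires the phase $\varphi$ to be measured, while the transmitted light is delayed and acquires a phase $\varphi_o$. The light then returns through the cell in the opposite direction, under the drive $\Omega^*(z,-t)$. The amplitude for going from input mode $f$ to output mode $f$ is exactly

$$
\tau^2e^{i\varphi_o}+R\,e^{i\varphi}. \tag{5}
$$

The fringe in this mode depends on both phases and has unit visibility when $R=\tau^2$. At $\varphi=\varphi_o=0$ the amplitude is $m=\tau^2+R=1-2y^2/d$.

Following Caves [20], we reduce the noise with squeezed light. Let mode $f$ have real mean amplitude $\alpha$ and phase-quadrature variance $V<1$, in units of the vacuum variance. The mean spin wave then contains $n=\alpha^2R$ excitations. At $\varphi=\varphi_o=0$, the output phase quadrature has slope $2\alpha R$ with respect to $\varphi$ and variance $1-(1-V)m^2$.

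We define the gain by $G=1/(4n\,\delta\varphi^2)$, where $\delta\varphi$ is the standard deviation divided by the slope. Thus $G=1$ is the shot-noise limit for a coherent spin wave with perfect readout. Our interferometer has

$$
G(y)=\frac{2y-y^2/\lambda}{1-(1-V)(1-2y^2/d)^2}. \tag{6}
$$

For small $y$ this is close to $2y/(V+4y^2/d)$: the signal power is linear in $y$, while the added noise is quadratic. Choosing $y=\sqrt{dV}/2$ gives

$$
G=\frac12\sqrt{\frac dV}\,[1+o(1)]\qquad(V\to0,\ d\text{ fixed}). \tag{7}
$$

The gain is therefore unbounded at any optical depth.

Our second result is that this cannot be substantially improved. Consider any two passes, with any passive linear optics between them, including paths that bypass the cell. The atoms may start with a coherent spin wave. The light may be in any state whose quadrature variances are all at least $V$, and any quadrature of the output light may be detected. With $n=\|\langle S\rangle\|^2$ taken just before the second pass, every such interferometer obeys

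$$
G\le\frac12\sqrt{\frac d{V(1-V)}}\qquad\text{and}\qquad G\le\frac2{1+\lambda^2}\max_{0<y\le\lambda}G(y). \tag{8}
$$

The first inequality shows that Eq. (7) is optimal, including its constant. The second shows that Eq. (6) is within a factor $2/(1+\lambda^2)$ of the optimum at every $V$. This factor is below 2 and tends to 1 at large $d$.

The unconverted light is essential. If it is discarded after the first pass, then $G\le1+d/2$ at any squeezing. If in addition no light is injected in the second pass, as in ordinary storage and retrieval, then

$$
G\le\frac{\lambda}{1-(1-V)\lambda^2}. \tag{9}
$$

Such a memory cannot beat shot noise at all for $d\le1+\sqrt5$. As an example, take 10 dB of squeezing, $V=0.1$. At $d=10$, Eq. (6) with $y=0.4$ gives $G=3.88$, whereas Eq. (9) allows at most 2.22. At $d=2$, the choice $y=0.2$ gives $G=1.88$, against at most 0.65.

The delay line can be removed, as in Ref. [5]. We detect the first transmitted pulse at once, use a second, equally squeezed pulse in the second pass, and add the two photocurrents with weights $\tau$ and 1. This only adds $V\tau^2$ to the denominator of Eq. (6). The best gain then approaches $\frac12\sqrt{d/2V}$ and is still unbounded. For $d=10$, $V=0.1$ and $y=0.5$ it is 3.29.

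Squeezing costs photons, and other states or detectors might do better. We therefore ask for the largest quantum Fisher information $F$ about $\varphi$, which bounds the local phase uncertainty per trial by $\delta\varphi\ge F^{-1/2}$. The atoms start in the ground state, and one pass precedes the phase shift. The light entering this pass has photon number $\hat N$ with $\langle\hat N^2\rangle=N^2$. Its state is otherwise arbitrary and may be entangled with any reference system. After the phase shift we allow any operation, including perfect direct measurement of the atoms.

Our third result is

$$
\lambda\sqrt d\,N^{3/2}\;\le\;F_{max}\;\le\;8\sqrt2\,\lambda\sqrt d\,N^{3/2}+4\lambda N. \tag{10}
$$

The upper bound holds for all $N$ and all drives. The lower bound holds for all sufficiently large $N$ at fixed $d$, and we establish it for $\epsilon=\Delta=0$. It is reached by the two-pass interferometer with a uniform drive, coherent and squeezed light, and homodyne detection.

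The best uncertainty thus scales as $\lambda^{-1/2}d^{-1/4}N^{-3/4}$. We have not determined the exact prefactor: the two bounds differ asymptotically by a factor of about 3.4 in $\delta\varphi$. The Heisenberg scaling $1/N$ of lossless single-mode models is excluded at every finite $d$.

For comparison, a loss of transmission $\eta$ acting on the phase-shifted light implies $F\le4N\eta/(1-\eta)$ for every state [8,9]. Discarding the unconverted light imposes $\eta\le\lambda$, and hence $F\le2dN$. Our interferometer escapes this bound because the loss of its squeezed mode decreases as $N$ grows.

Other losses do set a ceiling. Let the delay line transmit a fraction $\eta_o$, and let a fraction $\eta_a$ of the spin excitations survive between the passes. The gain is then $R/[1-(1-V)m^2]$ with $m=\sqrt{\eta_o}\,\tau^2+\sqrt{\eta_a}\,R$. For $\eta_o=\eta_a=0.95$, the example at $d=10$ drops from 3.88 to 3.06.

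For $\eta_o=1$, taking $V\to0$ and then $y\to0$ gives $G\to1/[2(1-\sqrt{\eta_a})]$ at any $d$. This is within a factor $(1+\sqrt{\eta_a})/2$ of the limit $1/(1-\eta_a)$ set by spin decay alone. The law in Eq. (10) applies while these extra losses are small compared with $1/N$, and while $N\ll N_a$. The model omits four-wave mixing and atomic motion. The backward pass must also be phase matched, for example by tilting the drive [11].

In summary, we have found the least-loss splitter between light and a spin wave and used it to construct a Ramsey-like interferometer. Its gain over shot noise is unbounded at any optical depth and is asymptotically optimal for homodyne detection. Its $N^{-3/4}$ scaling is optimal over all states and measurements. The gain applies to any uniform atomic phase shift, including the Zeeman shift measured in Ref. [5] and the AC Stark shift proposed for photon-number measurement in Ref. [1].

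**Method**

*Exact drives.* Let $u(z)$ be positive and decreasing, with $u(0)=1$ and $g^2\equiv d\,u/|u'|-1>0$. For a positive pulse $f$ of unit norm, set

$$
E=uf,\qquad P=ip,\qquad p=\frac{|u'|f}{\sqrt d},\qquad S=-|S|e^{i\chi},\qquad \Omega^*=-\frac{\partial_tS}{p},
$$

$$
|S|^2=\frac{u'^2}{d}\,(2g^2\Phi-\epsilon f^2),\qquad
\partial_t\chi=\frac{\Delta f^2}{2g^2\Phi-\epsilon f^2},\qquad\chi(z,+\infty)=0. \tag{11}
$$

The first and third of Eqs. (1) hold by construction. From Eq. (11),

$$
S\,\partial_tS^*=g^2p^2-\epsilon p\,\partial_tp-i\Delta p^2,
$$

so $i\Omega S=-ig^2p+i\epsilon\,\partial_tp-\Delta p$. Together with $\sqrt d\,E=(g^2+1)p$, this verifies the second equation. For $\epsilon=\Delta=0$ the drive reduces to $\Omega=gf/\sqrt{2\Phi}$. In all cases the stored spin wave is real:

$$
S_{out}(z)=-\sqrt{2/d}\;|u'|\,g. \tag{12}
$$

For $u=1-yz$ we have $g^2=d/y-1-dz$, which is at least 1 when $y\le\lambda$. Equation (12) gives $\|S_{out}\|^2=R(y)$, so Eq. (3) is saturated.

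A suitable symmetric pulse is $f=\sqrt{s/2}\,\mathrm{sech}(st)$ with $0<s<1$. It obeys $f^2\le2s\Phi$ and $|\partial_tf|\le sf$. Hence $|S|^2>0$, the drive is bounded, and the atomic amplitudes vanish as $t\to-\infty$. Since Eq. (1) never increases the norm, truncation to a long finite window changes this solution by an exponentially small amount.

For $u=e^{-az}$ with $0<a<d$, the quantity $g^2=g_a^2\equiv d/a-1$ is constant. With $\epsilon=\Delta=0$ the drive is then uniform, and

$$
S_{out}=S_a\equiv-\sqrt{2a(1-a/d)}\,e^{-az},\qquad \ell=\frac ad\,(1-e^{-2a}). \tag{13}
$$

Dividing this loss by $2(1-e^{-a})^2/d$ gives $(a/2)\coth(a/2)$.

*The return pass.* We use time reversal as in Ref. [10]. Let tilded fields solve Eq. (1) for the opposite direction, $\partial_z\tilde E=-i\sqrt d\,\tilde P$, with the drive $\Omega^*(z,-t)$. Substitution gives

$$
\partial_t\big[S(z,-t)\tilde S(z,t)+\epsilon P(z,-t)\tilde P(z,t)\big]=\partial_z\big[E(z,-t)\tilde E(z,t)\big].
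$$

The polarization term vanishes at both ends of the time interval, because each pass starts with the excited level empty. Integration yields

$$
\int E_{in}(-t)\tilde E_{out}(t)\,dt+\int S_{in}\tilde S_{out}\,dz
=\int E_{out}(-t)\tilde E_{in}(t)\,dt+\int S_{out}\tilde S_{in}\,dz. \tag{14}
$$

Thus the adjoint of a pass is another pass, up to complex conjugation and time reversal. In particular, it obeys Eqs. (2) and (3).

For our splitter, $E_{in}=f$ is even, $S_{in}=0$ and $E_{out}=\tau f$. Therefore

$$
\int f\tilde E_{out}\,dt=\tau\int f\tilde E_{in}\,dt+\int S_{out}\tilde S_{in}\,dz. \tag{15}
$$

Inserting $\tilde E_{in}=e^{i\varphi_o}\tau f$ and $\tilde S_{in}=e^{i\varphi}S_{out}$ proves Eq. (5).

At zero phases, the detected annihilation operator is $m$ times that of the squeezed mode, plus unsqueezed modes of total weight $1-m^2$. This gives the variance used in Eq. (6). In the version without a delay line, the summed photocurrent has total weight $1+\tau^2$ and amplitudes $m$ and $\tau$ on the two squeezed pulses. Its variance is

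$$
1+\tau^2-(1-V)(m^2+\tau^2)=1-(1-V)m^2+V\tau^2,
$$

and its slope is unchanged.

*Bounds on the gain.* Put $\kappa=2/d$, so that $1/\lambda=1+\kappa$. Propagate the normalized detected mode backward through the adjoint of each element. A pass acts as the identity on light that bypasses the cell, which preserves Eq. (2).

The adjoint of the second pass produces light of norm $\tau$ and a spin wave of squared norm $R$, with loss $\ell_2$. The intermediate elements increase neither norm. The adjoint of the first pass then produces input light of norm $m$, with loss $\ell_1$. Set $\Lambda=1-m^2$, so that $\Lambda\ge\ell_1+\ell_2$.

The detected variance is at least $Vm^2+1-m^2$. By the Cauchy-Schwarz inequality, the slope is at most $2\sqrt{nR}$. Hence

$$
G\le\frac R{V+(1-V)\Lambda}. \tag{16}
$$

By Eq. (3), there is a unique $y\in[0,\lambda]$ with $R=R(y)$. It satisfies $1-\tau\ge y$ and $\ell_2\ge\kappa y^2$. We claim that

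$$
\Lambda\ge\kappa y^2\,[1+(1-\kappa y)^2]. \tag{17}
$$

There are two cases. If $m\le1-\kappa y^2$, then $\Lambda\ge\kappa y^2(2-\kappa y^2)$, which implies Eq. (17) because $(1+\kappa)y\le1$. If $m>1-\kappa y^2$, the adjoint of the first pass raises the norm of the light by at least $m-\tau\ge y(1-\kappa y)\ge0$. Equation (2) then gives $\ell_1\ge\kappa y^2(1-\kappa y)^2$, and adding $\ell_2$ proves the claim.

Since $2(1+x^2)\ge(1+x)^2$, Eq. (17) implies

$$
d\Lambda\ge y^2(2-\kappa y)^2\ge R^2 .
$$

Combining this with Eq. (16) and $V+(1-V)\Lambda\ge2\sqrt{V(1-V)\Lambda}$ proves the first part of Eq. (8).

Next, $1-\kappa y\ge\lambda$, so $\Lambda\ge\kappa y^2(1+\lambda^2)$. The denominator of Eq. (6) is at most $V+2(1-V)\kappa y^2$. Comparison with Eq. (16) proves the second part of Eq. (8).

If the unconverted light is discarded, only the spin wave enters the adjoint of the first pass. By Eq. (2), at most a fraction $\lambda$ of it becomes light. Thus $\Lambda\ge(1-\lambda)R$, and $G\le R/\Lambda\le1+d/2$. With no other optical input, $m^2\le\lambda R\le\lambda^2$, which gives Eq. (9). Similarly, spin decay gives $\Lambda\ge(1-\eta_a)R$, and hence $G\le1/(1-\eta_a)$.

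*Upper bound in Eq. (10).* On one-photon amplitudes, the first pass is an isometry $U:x\mapsto(Tx,Cx,Wx)$ into transmitted light, spin wave and environment. Define $A=C^\dagger C$ and $L=W^\dagger W$. Equation (3) gives $\|A\|\le\lambda$. For any $\mu>0$, Eq. (2) gives

$$
\langle x,Ax\rangle\le\|x\|^2-\|Tx\|^2\le2\|x\|\,\|x-Tx\|\le\sqrt{2d}\,\|x\|\,\|Wx\|\le K\langle x,(L+\mu)x\rangle,
$$

where $K=\sqrt{d/2\mu}$. Therefore

$$
\|C(L+\mu)^{-1/2}\|^2\le K. \tag{18}
$$

We use the purification method of Ref. [8]. The Fisher information of a state is at most that of any purification, and a $\varphi$-dependent unitary on the environment leaves the accessible state unchanged.

Let $\Pi$ project onto the spin modes, and let $H$ be any bounded Hermitian one-particle operator on the environment. Let $\hat Z$ be the second quantization of $Z=\Pi-H$. Then $F\le4\langle\hat Z^2\rangle$, and later operations cannot increase $F$. Normal ordering of $\hat Z^2$ gives

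$$
\frac F4\le\|U^\dagger ZU\|^2\langle\hat N(\hat N-1)\rangle+\|U^\dagger Z^2U\|\langle\hat N\rangle
\le\|A-W^\dagger HW\|^2N^2+(\lambda+\|HW\|^2)N. \tag{19}
$$

Choose

$$
H=W(L+\mu)^{-1}A(L+\mu)^{-1}W^\dagger,\qquad Q=L(L+\mu)^{-1}.
$$

Then $0\le Q\le1$ and $W^\dagger HW=QAQ$. Because $1-Q=\mu(L+\mu)^{-1}$, Eq. (18) gives $\|C(1-Q)\|\le\sqrt{K\mu}$. It follows that

$$
\|A-QAQ\|=\|C^\dagger C(1-Q)+(1-Q)C^\dagger CQ\|\le2\sqrt{\lambda K\mu}.
$$

Also,

$$
HW=\big[W(L+\mu)^{-1/2}\big]\big[(L+\mu)^{-1/2}C^\dagger\big]\big[CQ\big],
$$

and the three factors have norms at most $1$, $\sqrt K$ and $\sqrt\lambda$. Equation (19) becomes

$$
F\le4\lambda\,(4K\mu N^2+KN+N).
$$

Taking $\mu=1/(4N)$, so that $K=\sqrt{2dN}$, proves the upper bound.

*Lower bound in Eq. (10).* Take $\epsilon=\Delta=0$ and the uniform drive $\Omega=g_af/\sqrt{2\Phi}$, with $a$ small. This drive converts the mode $f$ only weakly, but it converts a second mode efficiently. Define

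$$
f_q=\sqrt q\,f\,\Phi^{(q-1)/2},\qquad q=g_a^2/g_\lambda^2 .
$$

Since $\int_{-\infty}^tf_q^2\,dt'=\Phi^q$, the same drive can be written as $g_\lambda f_q/\sqrt{2\Phi^q}$. By Eq. (13), it therefore stores $f_q$ in the spin wave $S_\lambda$.

Prepare squeezed vacuum with $N_s$ photons in mode $f$, so that $V=[1+o(1)]/(4N_s)$. Displace this state by a real amplitude $\alpha$ in mode $f_q$, and detect the phase quadrature of output mode $f$. By Eq. (15), the slope at $\varphi=0$ is $2\alpha\sigma$, where

$$
\sigma=\int_0^1S_aS_\lambda\,dz=2\sqrt{a\lambda\Big(1-\frac ad\Big)\Big(1-\frac\lambda d\Big)}\;\frac{1-e^{-a-\lambda}}{a+\lambda}.
$$

We have $1-\lambda/d=(1+\lambda)/2$. As $a\to0$, it follows that $\sigma^2=2a\beta[1+o(1)]$, with

$$
\beta=\lambda(1+\lambda)\Big(\frac{1-e^{-\lambda}}\lambda\Big)^2\ge\lambda(1+\lambda)e^{-\lambda}\ge\frac{2\lambda}e .
$$

The displacement does not change the variance, which is $1-(1-V)(1-\ell)^2$ with $\ell$ from Eq. (13). For $a=\sqrt{dV}/2$ this equals $2V[1+o(1)]$. Hence

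$$
F\ge\delta\varphi^{-2}=4\beta\alpha^2\sqrt{dN_s}\,[1+o(1)].
$$

Finally, set $\alpha^2=3M/4$ and $N_s=M/4$, so that $\langle\hat N\rangle=M$. The squared overlap of $f$ and $f_q$ is $4q/(1+q)^2=O(M^{-1/2})$. The photon-number variance is therefore

$$
2N_s(N_s+1)+\alpha^2\Big[1+\frac{4q}{(1+q)^2}\Big(\frac1V-1\Big)\Big]=\frac{M^2}8+O(M^{3/2}).
$$

Thus $N^2=(9/8)M^2[1+o(1)]$, and

$$
F\ge\frac3e\Big(\frac89\Big)^{3/4}\lambda\sqrt d\,N^{3/2}\,[1+o(1)].
$$

The numerical coefficient exceeds 1.01, which proves the lower bound.

**References**

[1] C. Qiu, S. Chen, L. Q. Chen, B. Chen, J. Guo, Z. Y. Ou and W. Zhang, arXiv:1602.05685.

[2] G. Campbell, M. Hosseini, B. M. Sparkes, P. K. Lam and B. C. Buchler, New J. Phys. **14**, 033022 (2012).

[3] B. Chen et al., Phys. Rev. Lett. **115**, 043602 (2015).

[4] R. Wen et al., Phys. Rev. Lett. **122**, 253602 (2019).

[5] X. Wang et al., arXiv:2601.18373.

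[6] H. Ma et al., Phys. Rev. A **92**, 023847 (2015).

[7] Z.-D. Chen et al., arXiv:1603.03607.

[8] B. M. Escher, R. L. de Matos Filho and L. Davidovich, Nat. Phys. **7**, 406 (2011).

[9] R. Demkowicz-Dobrzański, J. Kołodyński and M. Guţă, Nat. Commun. **3**, 1063 (2012).

[10] A. V. Gorshkov, A. André, M. D. Lukin and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).

[11] J. L. Everett et al., arXiv:1901.07144.

[12] S. A. Haine, Phys. Rev. Lett. **110**, 053002 (2013).

[13] S. S. Szigeti, B. Tonekaboni, W. Y. S. Lau, S. N. Hood and S. A. Haine, Phys. Rev. A **90**, 063630 (2014).

[14] B. Tonekaboni, S. A. Haine and S. S. Szigeti, arXiv:1501.02878.

[15] K. Hammerer, K. Mølmer, E. S. Polzik and J. I. Cirac, Phys. Rev. A **70**, 044304 (2004).

[16] M. Kritsotakis, J. A. Dunningham and S. A. Haine, arXiv:2005.00299.

[17] M. Fleischhauer, S. F. Yelin and M. D. Lukin, Opt. Commun. **179**, 395 (2000).

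[18] J. Dilley, P. Nisbet-Jones, B. W. Shore and A. Kuhn, Phys. Rev. A **85**, 023834 (2012).

[19] A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble and D. E. Chang, Phys. Rev. X **7**, 031024 (2017).

[20] C. M. Caves, Phys. Rev. D **23**, 1693 (1981).
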